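\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\via}[1]{\xrightarrow{\,#1\,}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{condition}{Condition}
\newtheorem{example}{Example}
\newtheorem{open}{Open problem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\title{Sharpness of the phase transition for degenerate random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holmes and Salisbury found a phase transition, at a point $p_c$, for a class of
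i.i.d.~directed graphs on $\Z^d$ that includes the orthant and half-orthant models.
We show that in every dimension $d\ge2$ there is no intermediate phase on either side of
$p_c$. For all $p>p_c$ the forward cluster has a pointed convex cone as its limit shape,
with exponential error bounds, and strongly connected clusters are finite. For all
$p<p_c$ graph distances in the monotone models grow linearly. The main tool is an
inequality that compares moving the starting point of a path with changing $p$.
\end{abstract}

\section{Introduction}
Let $d\ge 2$, let $e_1,\dots,e_d$ be the standard basis of $\Z^d$, and write
$\mc{E}_+=\{e_1,\dots,e_d\}$, $\mc{E}_-=-\mc{E}_+$ and $\mc{E}=\mc{E}_+\cup\mc{E}_-$.
In the \emph{orthant model} each site independently receives the outgoing arrows
$\mc{E}_+$ with probability $p$, and the arrows $\mc{E}_-$ otherwise. In the
\emph{half-orthant model} sites of the second kind receive all of $\mc{E}$.
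Holmes and Salisbury \cite{HS} proved that there is a $p_c\in(0,1)$ such that in the
half-orthant model the origin $o$ connects to every site if $p<p_c$, and fails to do so
if $p>p_c$. Their theorem gives no rates, and for $d\ge3$ two basic questions were left
open by it and by the subsequent work \cite{Shape,Beek,BHH}.
\begin{itemize}
\item Is the forward cluster confined to a pointed cone for every $p>p_c$?
\item Can $x$ be reached in a number of steps of order $|x|$ for every $p<p_c$?
\end{itemize}
We answer both questions affirmatively, in the full generality of \cite{HS}.

\subsection{Models and main results}
Let $\nu$ and $\nu'$ be probability measures on the subsets of $\mc{E}$. Throughout the
paper $p\in(0,1)$. Under $\P_p$ the sets $\mc{G}=(\mc{G}_x)_{x\in\Z^d}$ are independent,
each being drawn from $\nu$ with probability $p$ and from $\nu'$ otherwise. A \emph{path}
is a sequence $x_0,\dots,x_k$, $k\ge0$, with $x_{i+1}-x_i\in\mc{G}_{x_i}$ for all $i<k$.
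We write $x\to y$ if there is a path from $x$ to $y$, and $T(x,y)\le\infty$ for the least
number of steps in such a path. Put
\[
\mc{C}_x=\{y:x\to y\},\quad \mc{B}_x=\{y:y\to x\},\quad
\mc{M}_x=\mc{C}_x\cap\mc{B}_x,\quad \tau_p(x)=\P_p(o\to x).
\]
The boundary of $\mc{C}_o$ is described by $L_x=\inf\{k\in\Z:x+ke_1\in\mc{C}_o\}$.
We use $|x|$ for the supremum norm, and $\Lambda_n=\{x\in\Z^d:|x|\le n\}$. Constants
$C,c\in(0,\infty)$ may depend on the model and on $p$, and may change from line to line.

The following are Conditions 1 and 2 of \cite{HS}. In them $\underline{E}$ denotes the
intersection of the sets charged by $\nu$.

\begin{condition}\label{cond1}
Every set $E$ charged by $\nu$ satisfies $e_1\in E\subset\mc{E}_+$, and every set charged
by $\nu'$ contains $\mc{E}\setminus\underline{E}$.
\end{condition}

\begin{condition}\label{cond2}
The measure $\nu$ is as in Condition \ref{cond1}, and $\nu'=\delta_{\mc{E}}$.
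\end{condition}

\begin{example}
The orthant model, $(\nu,\nu')=(\delta_{\mc{E}_+},\delta_{\mc{E}_-})$, satisfies
Condition \ref{cond1}. The half-orthant model,
$(\nu,\nu')=(\delta_{\mc{E}_+},\delta_{\mc{E}})$, satisfies Condition \ref{cond2}, as does
the model $(\delta_{\{e_1\}},\delta_{\mc{E}})$.
\end{example}

Our starting point is the following result.

\begin{thmA}[{\cite[Theorems 1 and 2]{HS}}]\leavevmode
\begin{itemize}
\item[(a)] Under Condition \ref{cond1}, replacing every set drawn from $\nu'$ by $\mc{E}$
almost surely changes none of the $L_x$.
\item[(b)] Under Condition \ref{cond2} there is a $p_c=p_c(\nu,d)\in(0,1)$ such that
almost surely $\mc{C}_o=\Z^d$ if $p<p_c$, and almost surely all $L_x$ are finite if
$p>p_c$.
\end{itemize}
\end{thmA}

The replacement in (a) turns a model satisfying Condition \ref{cond1} into one satisfying
Condition \ref{cond2}, and we use the same $p_c$ for both. Our first main result
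strengthens both halves of (b).

\begin{theorem}\label{thm:sharp}
Assume Condition \ref{cond2}.
\begin{itemize}
\item[(a)] If $p>p_c$ then there are $\lambda\in\R^d$ and $C,c>0$ such that
\begin{equation}\label{decay}
\tau_p(x)\le Ce^{\lambda\cdot x-c|x|}\quad\text{for all }x\in\Z^d.
\end{equation}
\item[(b)] If $p<p_c$ then there are $C,c>0$ such that
\begin{equation}\label{linear}
\P_p\Big(\max_{x\in\Lambda_n}T(o,x)>Cn\Big)\le Ce^{-cn}\quad\text{for all }n\ge1.
\end{equation}
\end{itemize}
\end{theorem}

Since $\tau_p(ne_1)=1$ for $n\ge0$, the linear term in \eqref{decay} cannot be dropped,
and necessarily $\lambda\cdot e_1\ge c$.

\begin{corollary}\label{cor:M}
Assume Condition \ref{cond1} and let $p>p_c$. There are $\lambda\in\R^d$ and $C,c>0$ such
that for all $n\ge1$ each of the events
\[
\{L_o\le-n\},\qquad \{\mc{M}_o\not\subset\Lambda_n\},\qquad
\{\lambda\cdot x<c|x|-n\text{ for some }x\in\mc{C}_o\}
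\]
has probability at most $Ce^{-cn}$. In particular $\mc{M}_o$ is almost surely finite.
\end{corollary}

The last statement solves Open problem 2 of \cite{HS}.

\begin{corollary}\label{cor:T}
Assume Condition \ref{cond2} and let $p<p_c$. For each $v\in\Z^d$, $n^{-1}T(o,nv)$
converges almost surely and in $L^1$ to a finite constant.
\end{corollary}

For the half-orthant model, Beaton, Holmes and Huang \cite{BHH} obtained this limit when
$p$ is below the two-dimensional critical point, or when $1-p$ exceeds the threshold for
site percolation on $\Z^d$. They asked for a proof covering all $p<p_c$.

Our second main result identifies the shape of the cluster above $p_c$. Let
$H=\{v\in\R^d:v\cdot e_1=0\}$ and $Z=H\cap\Z^d$.

\begin{theorem}\label{thm:shape}
Assume Condition \ref{cond1}. For each $p\in(p_c,1)$ there is a convex, positively
homogeneous function $\zeta_p:H\to\R$, not depending on $\nu'$, with the following
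properties.
\begin{itemize}
\item[(a)] For each $\eps>0$ there are $C,c>0$ such that
\[
\P_p\big(|L_v-\zeta_p(v)|>\eps|v|\big)\le Ce^{-c|v|}\quad\text{for all }v\in Z.
\]
Moreover $n^{-1}L_{nv}\to\zeta_p(v)$ almost surely, for each $v\in Z$.
\item[(b)] If $p_c<p<p'<1$ then $\zeta_{p'}(v)-\zeta_p(v)\ge(1-p')(p'-p)|v|$ for all
$v\in H$.
\end{itemize}
\end{theorem}

Part (a) solves Open problem 1 of \cite{HS}. (The value $p=1$ has to be excluded there,
because then $L_{-e_2}=+\infty$.) Part (b) and convexity give
\[
\zeta_p(v)+\zeta_p(-v)\ge 2(1-p)(p-p_c)|v|,
\]
which quantifies how far the limit shape is from a half-space.

The closest earlier results concern the orthant and half-orthant models. When $d=2$ these
can be analysed by duality with oriented percolation \cite{DRE,DRE2}, and Theorem
\ref{thm:shape}(b) then corresponds to the strict monotonicity of the edge speed
\cite{Dur}. In general dimensions a shape theorem was proved in \cite{Shape} for $p$ close
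to $1$. Beekenkamp \cite{Beek} enlarged this range as follows. Let $\one=e_1+\dots+e_d$,
and for $\eta\in[0,1]$ put $\mc{O}_\eta=\{x\in\R^d:x\cdot\one\ge\eta\|x\|_1\}$ and
\[
\tilde p_c(\eta)=\inf\big\{p\in[0,1]:
\P_p(\mc{C}_o\subset\mc{O}_\eta-n\one\text{ for some }n\in\N)=1\big\}.
\]
He proved that $\P_p(\mc{C}_o\not\subset\mc{O}_\eta-n\one)$ decays exponentially when
$p>\tilde p_c(\eta)$, and deduced the shape theorem for
$p>\tilde p_c:=\lim_{\eta\downarrow0}\tilde p_c(\eta)$. These results apply once the
cluster is known to lie in a cone, and they leave room for a phase $(p_c,\tilde p_c)$ in
which it does not. The two open problems of \cite{Beek} are to exclude this phase and to
prove that $\tilde p_c(\cdot)$ is continuous. We solve both.

\begin{corollary}\label{cor:orthant}
For the orthant and half-orthant models in any dimension $d\ge2$, the function
$\eta\mapsto\tilde p_c(\eta)$ is continuous on $[0,1]$, and
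$\tilde p_c=\tilde p_c(0)=p_c$.
\end{corollary}

Our method compares two different values of $p$, and it does not decide what happens at
the critical point. So the following conjecture from \cite{HS} is not settled here.

\begin{open}
Assume Condition \ref{cond2}. Is $\mc{C}_o=\Z^d$ almost surely when $p=p_c$?
\end{open}

The new ingredient in the proofs is Proposition \ref{prop:shift}. It implies that lowering
$p$ by $\delta$ pays for moving the endpoint of a connection of length $n$ a distance of
order $\delta n$ in the direction $-e_1$. Given this, consider the directions in which long
connections have probability bounded away from zero. If they lie in a pointed cone, a
block argument gives \eqref{decay}. If not, some of them nearly sum to zero. After $p$ is
lowered their sum can be made to point along $-e_1$, and this leads to \eqref{linear}.

Section \ref{sec:shift} contains Proposition \ref{prop:shift} and some accompanying
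estimates. Theorem \ref{thm:sharp} and Corollaries \ref{cor:M} and \ref{cor:T} are proved
in Section \ref{sec:sharp}, and Theorem \ref{thm:shape} and Corollary \ref{cor:orthant} in
Section \ref{sec:shape}.

\section{Moving the endpoints of a connection}\label{sec:shift}
From now on Condition \ref{cond2} is in force unless we say otherwise. Thus the step $e_1$
is available at every site, and connection probabilities are non-increasing in $p$. Call
$y$ \emph{full} if $\mc{G}_y=\mc{E}$; this has probability $1-p$. We write $x\via{V}y$ if
some path from $x$ to $y$ has all its sites in $V$. For general $\nu$ two arrows at the
same site can be negatively correlated, so we do not use the Harris--FKG inequality.

\begin{lemma}\label{lem:greedy}
For each $p$ there are an integer $M\ge2$ and $c>0$ such that the following holds for all
$n\ge1$ and $x\in\Lambda_n$. With probability at least $1-e^{-cn}$ there is a path from
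$o$ to $x+Mne_1$ with at most $(M+d)n$ steps.
\end{lemma}
\begin{proof}
Choose $M$ with $(M-1)(1-p)\ge2d$. Walk from $o$ until the line $x+\Z e_1$ is reached, as
follows. At a full site take a step that reduces the $\ell^1$ distance to the line, and at
any other site take the step $e_1$. No site is visited twice, so the sites visited are
full independently with probability $1-p$. At most $(d-1)n$ full sites are needed. By
Chernoff's bound the line is reached within $(M-1)n$ steps with probability at least
$1-e^{-cn}$. The first coordinate is then at most $(M-1)n\le x\cdot e_1+Mn$, and we finish
with $e_1$ steps. The path has $\|x+Mne_1\|_1\le(M+d)n$ steps.
\end{proof}

Let $\mc{G}^y$ be the environment obtained from $\mc{G}$ by making $y$ full. For an event
$A=\{x\via{V}z\}$ with $V$ finite, put $I_y=\P_p(\mc{G}\notin A,\ \mc{G}^y\in A)$. Since
each $\mc{G}_y$ has law $p\nu+(1-p)\delta_{\mc{E}}$, differentiating the product measure
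gives Russo's formula in the form
\begin{equation}\label{russo}
-\frac{d}{dp}\P_p(A)=\frac1p\sum_{y\in V}I_y.
\end{equation}

The next proof conditions on a cluster and uses the independence of its complement, as in
\cite{DCT}. It ends with a local modification of the kind used in \cite{AG}, and in
\cite{Terr} for the orthant model. The step in between is to shift the whole environment
inside a box, which leaves its law unchanged.

\begin{proposition}\label{prop:shift}
Let $V=\Lambda_N$ and $n\ge1$. Suppose that $x+\Lambda_{n+1}\subset V$, $z\in V$ and
$|z-x|>n$. Then
\[
-\frac{d}{dp}\P_p(x\via{V}z)\ge(1-p)\,n\,\Big[\P_p(x-e_1\via{V}z)-\P_p(x\via{V}z)\Big].
\]
\end{proposition}
\begin{proof}
Write $\Delta$ for the difference in square brackets, and let $A=\{x\via{V}z\}$. Fix
$j\in\{1,\dots,n\}$, and put $B=x+\Lambda_j$ and $\partial B=\{y:|y-x|=j\}$. We will show
that
\begin{equation}\label{layer}
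\Delta\le\sum_{y\in\partial B}\Big(I_{y+e_1}+\frac{I_y}{1-p}\Big).
\end{equation}

Define a permutation $\psi$ of $V$, which acts cyclically on each column of $B$, by
\[
\psi(y)=\begin{cases}
y+e_1,&\text{if }y\in B\text{ and }y+e_1\in B,\\
y-2je_1,&\text{if }y\in B\text{ and }y+e_1\notin B,\\
y,&\text{if }y\notin B.
\end{cases}
\]
The environment $\mc{G}'_y=\mc{G}_{\psi(y)}$ has the same law on $V$ as $\mc{G}$. Let
$\mc{S}=\{y:x\via{V}y\text{ in }\mc{G}\}$. Then
\begin{equation}\label{coupled}
\Delta\le\P_p\big(z\notin\mc{S},\ x-e_1\via{V}z\text{ in }\mc{G}'\big).
\end{equation}

Let $S$ be a possible value of $\mc{S}$ with $z\notin S$. Note that $y\in S$ and
$y+e_1\in V$ imply $y+e_1\in S$. Therefore the set
\[
\hat S=S\cup\{y\in B:y+e_1\in S\}
\]
has the following properties:
\begin{itemize}
\item[(i)] $x-e_1\in\hat S$ and $z\notin\hat S$;
\item[(ii)] for $y\in B$, we have $y\in\hat S$ if and only if $y+e_1\in S$;
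\item[(iii)] if $y\in V\setminus\hat S$ then $y\notin S$ and $\psi(y)\notin S$.
\end{itemize}
(For (iii) in the case $\psi(y)=y-2je_1$, observe that $\psi(y)\in S$ would force
$y\in S$.) Let $A_S$ be the set of environments in which some
$y\in\hat S\cap\partial B$ has a lattice neighbour $y'$ with
$y'\via{V\setminus\hat S}z$. Membership of $A_S$ depends only on the coordinates in
$V\setminus\hat S$.

Suppose that $\mc{S}=S$ and that there is a path in $V$ from $x-e_1$ to $z$ in the
environment $\mc{G}'$. By (i) this path has a last site $y$ in $\hat S$, followed by a site
$y'=y+e\notin\hat S$ with $e\in\mc{G}'_y$. If $y\notin B$, then $y\in S$ and
$e\in\mc{G}_y$, so $y'\in S$, which is false. If $y\in B\setminus\partial B$, then
$y+e_1\in S$ and $e\in\mc{G}_{y+e_1}$, so $y'+e_1\in S$. Since $y'\in B$, this contradicts
$y'\notin\hat S$. Hence $y\in\partial B$, and so $\mc{G}'\in A_S$.

The event $\{\mc{S}=S\}$ is determined by $(\mc{G}_y)_{y\in S}$. By (iii), each of the
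events $\{\mc{G}'\in A_S\}$ and $\{\mc{G}\in A_S\}$ is independent of it. These two events
have the same probability, so \eqref{coupled} gives
\begin{equation}\label{swap}
\Delta\le\sum_{S\not\ni z}\P_p(\mc{S}=S,\ \mc{G}'\in A_S)
=\sum_{S\not\ni z}\P_p(\mc{S}=S,\ \mc{G}\in A_S).
\end{equation}

The events on the right of \eqref{swap} are disjoint and involve only $\mc{G}$. On each of
them $A$ fails, and by (ii) there are $y\in\partial B$ and a neighbour $y'$ of $y$ with
$x\via{V}y+e_1$ and $y'\via{V}z$. So $A$ holds once both $y+e_1$ and $y$ are made full.
For a given $y$ this can happen in two ways. The first is that $\mc{G}\notin A$ and
$\mc{G}^{y+e_1}\in A$, which has probability $I_{y+e_1}$. The second is that
$\mc{G}^{y+e_1}\notin A$ and $(\mc{G}^{y+e_1})^y\in A$. This has the same probability as
$\{\mc{G}\notin A,\ \mc{G}^y\in A\}$ conditioned on $y+e_1$ being full, which is at most
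$I_y/(1-p)$. We have proved \eqref{layer}.

The sets $\partial B$ are disjoint for different $j$. Summing \eqref{layer} over $j$ and
using \eqref{russo},
\[
n\Delta\le\frac{2-p}{1-p}\sum_{y\in V}I_y=-\frac{p(2-p)}{1-p}\,\frac{d}{dp}\P_p(A).
\]
The result follows because $p(2-p)\le1$.
\end{proof}

We will use the proposition in integrated form.

\begin{lemma}\label{lem:poisson}
Let $p<p'$, and let $m\ge0$ and $n\ge1$ be integers. Let $V=\Lambda_N$ with
$N\ge m+n+1$, and let $z\in V$ satisfy $|z-ke_1|>n$ for $0\le k\le m$. Then
\[
\P_p(me_1\via{V}z)\ge\P_{p'}(o\via{V}z)\,\P(\xi\ge m),
\]
where $\xi$ is Poisson with mean $(1-p')(p'-p)n$.
\end{lemma}
\begin{proof}
Put $\rho=(1-p')n$ and $f_k(t)=\P_{p'-t}(ke_1\via{V}z)$ for $0\le t\le p'-p$. For
$1\le k\le m$ we have $f_{k-1}\ge f_k$, so Proposition \ref{prop:shift} gives
$f_k'\ge\rho(f_{k-1}-f_k)$. Hence
\[
f_k(t)\ge\int_0^t\rho e^{-\rho(t-s)}f_{k-1}(s)\,ds.
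\]
Also $f_0(t)\ge f_0(0)$. By induction, $f_k(t)$ is at least $f_0(0)$ times the probability
that a Poisson process of rate $\rho$ has at least $k$ points in $[0,t]$.
\end{proof}

In order to concatenate connections we need their probabilities to be close to one. For
this we use Friedgut's junta theorem \cite{Fr}, in its version for general finite product
spaces \cite[Section 10.3]{OD}. Here $\operatorname{Var}_y$ denotes the variance in the
coordinate $y$, with the other coordinates held fixed.

\begin{thmB}
Given $\alpha,\delta>0$ and $I<\infty$, there is a $J_0\in\N$ with the following property.
Let $\P$ be a finite power of a probability measure on a finite set, all of whose points
have mass at least $\alpha$. If an event $A$ satisfies
$\sum_y\E[\operatorname{Var}_y1_A]\le I$, then there is an event $A'$, depending on at
most $J_0$ coordinates, with $\P(A\triangle A')\le\delta$.
\end{thmB}

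We combine it with the use of several translates of one event, a device related to the
averaging in \cite{BKS}.

\begin{lemma}\label{lem:boost}
Let $p<p'$ and $\eps\in(0,1)$. There is an $h\in\N$ such that for all $n\ge1$ and
$z\in\Lambda_n$,
\[
\P_{p'}(o\via{\Lambda_n}z)\ge\eps\quad\Longrightarrow\quad
\P_p(o\via{\Lambda_{n+h}}z+he_1)\ge1-\eps.
\]
\end{lemma}
\begin{proof}
Let $A=\{o\via{\Lambda_n}z\}$ and suppose that $\P_{p'}(A)\ge\eps$. By the mean value
theorem there is an $s\in[p,p']$ with $-\frac{d}{ds}\P_s(A)\le1/(p'-p)$. We work under
$\P_s$. Since $1_A(\mc{G}^y)$ does not depend on $\mc{G}_y$,
\[
\E_s[\operatorname{Var}_y1_A]\le\E_s\big[(1_A(\mc{G}^y)-1_A(\mc{G}))^2\big]=I_y.
\]
By \eqref{russo} these quantities sum to at most $1/(p'-p)$. The masses of the atoms of
$\mc{G}_o$ are bounded below, uniformly in $s\in[p,p']$.

Choose $N$ with $(1-\eps/2)^N\le\eps/2$. Theorem B provides an event $A'$, depending on a
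set $J$ of at most $J_0$ sites, with $\P_s(A\triangle A')\le\eps/(2N)$. Here $J_0$ does not
depend on $n$, $z$ or $s$. Note that $\P_s(A')\ge\eps/2$. Let $h=NJ_0^2$. We can choose
$k_1,\dots,k_N\in\{0,\dots,h\}$ in turn so that the sets $J+k_ie_1$ are disjoint, because
each choice rules out at most $J_0^2$ values. The translates of $A'$ by the $k_ie_1$ are
then independent. So with probability at least $1-(1-\eps/2)^N-\eps/2\ge1-\eps$, one of the
corresponding translates of $A$ occurs. In that case
$o\to k_ie_1\to z+k_ie_1\to z+he_1$ within $\Lambda_{n+h}$. Lowering the parameter from $s$
to $p$ can only increase the probability of this connection.
\end{proof}

\section{Sharpness: Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}
Let $\mc{R}\subset\N$ be an infinite set of scales. All limits in $r$ below are taken along
$\mc{R}$. Define
\begin{align*}
D_p&=\Big\{a\in\Z^d:\limsup_{r}\P_p(o\via{\Lambda_{Kr}}ra)>0
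\text{ for some }K\in\N\Big\},\\
D_p^*&=\Big\{a\in\Z^d:\lim_{r}\P_p(o\via{\Lambda_{Kr}}ra)=1
\text{ for some }K\in\N\Big\}.
\end{align*}
By translation invariance and a union bound, $D_p^*$ is closed under addition. It contains
$e_1$, and Lemma \ref{lem:greedy} shows that
\begin{equation}\label{apriori}
w+M|w|e_1\in D_p^*\quad\text{for all }w\in\Z^d.
\end{equation}
The next two lemmas give sufficient conditions for \eqref{decay} and \eqref{linear} in
terms of these sets. The first is a weighted block version of Hammersley's argument
\cite{Ham57}. It uses the van den Berg--Kesten--Reimer (BKR) inequality \cite{Rei}: in a
finite product of finite probability spaces, the probability that $A_1,\dots,A_k$ are
guaranteed by disjoint sets of coordinates is at most $\prod_i\P(A_i)$.

\begin{lemma}\label{lem:criterion}
Suppose that, for some $\mc{R}$ and $\lambda\in\R^d$, we have $\lambda\cdot a\ge|a|$ for
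all but finitely many $a\in D_p$. Then there are $t,C,c>0$ such that
$\tau_p(x)\le Ce^{t\lambda\cdot x-c|x|}$ for all $x\in\Z^d$.
\end{lemma}
\begin{proof}
For $r\in\mc{R}$, partition $\Z^d$ into the blocks $Q_a=ra+\{0,\dots,r-1\}^d$, $a\in\Z^d$.
Let $m\ge1$ and $U=\bigcup_{|b|\le m}Q_b$. For $|a|=m$, let $\pi_r(a)$ be the probability
that there is a path in $U$ from $Q_o$ to $Q_a$.

By Lemma \ref{lem:greedy}, with probability at least $1-2r^de^{-cr}$ the site $-Mre_1$
connects to every site of $Q_o$, and every site of $Q_a$ connects to $r(a+Me_1)$, by paths
of at most $(M+d)r$ steps. Hence, for some $K$ not depending on $r$,
\[
\pi_r(a)\le\P_p\big(o\via{\Lambda_{Kr}}r(a+2Me_1)\big)+2r^de^{-cr}.
\]
So $\pi_r(a)\to0$ unless $a+2Me_1\in D_p$. If $m$ is large, the latter implies that
$\lambda\cdot a\ge m/2$. Fix such an $m$, for which also $(2m+1)^de^{-m/2}<1/4$. Then we
may fix $r\in\mc{R}$ with $\sum_{|a|=m}\pi_r(a)e^{-\lambda\cdot a}\le1/4$. With
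$\kappa=m^{-1}\log2$ this reads
\begin{equation}\label{contract}
\sum_{|a|=m}\pi_r(a)e^{-\lambda\cdot a+\kappa|a|}\le\tfrac12.
\end{equation}

Suppose that $o\to x$, where $x\in Q_b$, and take a self-avoiding path from $o$ to $x$. Put
$b_0=o$. Having defined $b_{i-1}$, follow the path onwards until it first enters a block
whose index is at distance $m$ from $b_{i-1}$. Call that index $b_i$, and cut the path
there. This produces $b_0,\dots,b_k$ with $k\ge0$ and $|b-b_k|<m$. The $i$th piece joins
$Q_{b_{i-1}}$ to $Q_{b_i}$ inside $rb_{i-1}+U$, and different pieces use the arrows of
disjoint sets of sites. By the BKR inequality,
\[
\tau_p(x)\le\sum_{k\ge0}\ \sum_{a_1,\dots,a_k}\ \prod_{i=1}^k\pi_r(a_i),
\]
where the inner sum is over sequences with $|a_i|=m$ and $|b-\sum_ia_i|<m$. Every such
sequence satisfies
\[
\lambda\cdot b-\kappa|b|+\sum_{i=1}^k\big(-\lambda\cdot a_i+\kappa|a_i|\big)
\ge-(\|\lambda\|_1+\kappa)m.
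\]
So \eqref{contract} gives $\tau_p(x)\le Ce^{\lambda\cdot b-\kappa|b|}\sum_{k\ge0}2^{-k}$.
Since $|b-x/r|\le1$, the claim holds with $t=1/r$ and $c=\kappa/r$.
\end{proof}

The second lemma follows the renormalisation of Antal and Pisztora \cite{AP}. As in
\cite{BHH}, the steps $e_1$ are used to enter and leave a well connected set. Call distinct
sites $a,b$ \emph{$*$-adjacent} if $|a-b|=1$. For finite $W\subset\Z^d$, let
$\partial_{\rm ext}W$ be the set of sites outside $W$ that are $*$-adjacent to $W$ and are
joined to infinity by a nearest-neighbour lattice path avoiding $W$. If $W$ is
$*$-connected, then $\partial_{\rm ext}W$ is connected in the nearest-neighbour lattice.
See \cite[Lemma 2.23]{Kes} or \cite{Tim}.

\begin{lemma}\label{lem:renorm}
If $-e_1\in D_p^*$ for some $\mc{R}$, then \eqref{linear} holds at $p$.
\end{lemma}
\begin{proof}
By \eqref{apriori}, $D_p^*$ contains $e=(e+Me_1)+M(-e_1)$ for each $e\in\mc{E}$. Call
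$a\in\Z^d$ \emph{good} if $ra$ connects to $r(a+e)$ within $ra+\Lambda_{Kr}$ for every
$e\in\mc{E}$, and \emph{bad} otherwise. We may fix $K$ so that the probability $\beta_r$ of
being bad tends to $0$ along $\mc{R}$. Sites in one congruence class modulo $(2K+1)\Z^d$
are bad independently. So any given $j$ sites are all bad with probability at most
$\beta_r^{\,j/(2K+1)^d}$.

Given $n\ge1$, let $\gamma=\{-ie_1:0\le i\le Mn\}$ and $k=4Mn$. Let $W$ be the
$*$-component of $\gamma\cup\{\text{bad sites}\}$ that contains $\gamma$. If $\#W\ge k$,
then $o$ lies in a $*$-connected set of exactly $k$ sites, at least $k/2$ of which are bad.
There are at most $C_d^k$ $*$-connected sets of $k$ sites containing $o$, where $C_d$
depends only on $d$. Therefore
\[
\P_p(\#W\ge k)\le(2C_d)^k\beta_r^{\,k/(2(2K+1)^d)}\le e^{-k},
\]
once $r\in\mc{R}$ is fixed large enough, independently of $n$.

Suppose that $\#W<k$. Then $\partial_{\rm ext}W$ is a connected set of at most $3^dk$
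sites, all of them good. It contains the two sites of $\Z e_1$ just beyond the extreme
points of $W\cap\Z e_1$. These have the form $ue_1$ and $-u'e_1$, with $0<u\le k$ and
$Mn<u'\le k$. We travel from $o$ to $rue_1$ by $e_1$ steps, then to $-ru'e_1$ using the
connections provided by the good sites of $\partial_{\rm ext}W$, and then to $-Mrne_1$ by
$e_1$ steps. This shows that
\[
T(o,-Mrne_1)\le2rk+3^dk(2Kr+1)^d\le Cn.
\]
Finally, apply Lemma \ref{lem:greedy} with $rn$ in place of $n$. Outside an event of
probability at most $(2n+1)^de^{-crn}$, every $x\in\Lambda_n$ can be reached from
$-Mrne_1$ in at most $(M+d)rn$ steps.
\end{proof}

\begin{proposition}\label{prop:dichotomy}
Let $p<p'$. Then \eqref{decay} holds at $p'$, or \eqref{linear} holds at $p$.
\end{proposition}
\begin{proof}
By a diagonal argument, choose $\mc{R}$ so that $\P_{p'}(o\via{\Lambda_{Kr}}ra)$ converges
for every $a\in\Z^d$ and $K\in\N$. Let $s=(p+p')/2$ and $\theta=(1-p')(p'-s)/4$, and put
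$D=\{a\in D_{p'}:|a|\ge4/\theta\}$. This set is non-empty, since it contains all large
positive multiples of $e_1$. We claim that
\begin{equation}\label{gain}
a-\big(\lfloor\theta|a|\rfloor-1\big)e_1\in D_p^*\quad\text{for all }a\in D.
\end{equation}

Fix $a\in D$, and take $K>|a|$ with $\lim_r\P_{p'}(o\via{\Lambda_{Kr}}ra)>0$. Apply Lemma
\ref{lem:poisson} to the parameters $s<p'$, with
\[
V=\Lambda_{Kr},\qquad z=ra,\qquad m=r\lfloor\theta|a|\rfloor,\qquad
n=\lfloor r|a|/2\rfloor.
\]
Its hypotheses hold because $m\le r|a|/4$. The Poisson mean $4\theta n$ is asymptotic to
$2\theta r|a|$, while $m\le\theta r|a|$, so $\P(\xi\ge m)\to1$. Translating by $-me_1$, we
find $\eps_0\in(0,1)$ such that $\P_s(o\via{\Lambda_{2Kr}}ra-me_1)\ge\eps_0$ for all large
$r\in\mc{R}$. Now let $\eps\in(0,\eps_0)$, and take $h$ from Lemma \ref{lem:boost} for the
parameters $p<s$. When $r\ge h$ we may append $r-h$ further $e_1$ steps, so
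\[
\P_p\big(o\via{\Lambda_{(2K+1)r}}ra-me_1+re_1\big)\ge1-\eps
\]
for all large $r\in\mc{R}$. As $\eps$ is arbitrary, this proves \eqref{gain}.

Let $\Theta$ be the closed convex hull of $\{a/|a|:a\in D\}$. If $o\notin\Theta$, there is
a $\lambda$ with $\lambda\cdot u\ge1$ for all $u\in\Theta$. Then Lemma \ref{lem:criterion}
gives \eqref{decay} at $p'$.

Suppose instead that $o\in\Theta$, and let $M$ be the constant of Lemma \ref{lem:greedy} at
$p$. There are finitely many $a_i\in D$ and weights $t_i>0$ with
\[
\Big|\sum_it_ia_i\Big|<\frac{\theta}{2M}\sum_it_i|a_i|.
\]
This inequality is strict and homogeneous, so the $t_i$ may be taken to be integers.
Allowing repetitions among the $a_i$, we may take them all to be $1$. Let $w=\sum_ia_i$.
Adding the vectors in \eqref{gain} shows that $w-ke_1\in D_p^*$, where
\[
k=\sum_i\big(\lfloor\theta|a_i|\rfloor-1\big)\ge\frac\theta2\sum_i|a_i|>M|w|.
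\]
By \eqref{apriori} we also have $-w+M|w|e_1\in D_p^*$. So $D_p^*$ contains a negative
multiple of $e_1$, and adding copies of $e_1$ gives $-e_1\in D_p^*$. Now Lemma
\ref{lem:renorm} gives \eqref{linear} at $p$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:sharp}}]
If \eqref{decay} holds at $p$, then $\lambda\cdot e_1\ge c$, so $\tau_p(-ne_1)\to0$. By
Theorem A this forces $p\ge p_c$. If \eqref{linear} holds at $p$, then $\mc{C}_o=\Z^d$
almost surely, which forces $p\le p_c$.

Given $p'>p_c$, apply Proposition \ref{prop:dichotomy} with any $p\in(p_c,p')$. The second
alternative is impossible, which proves (a). Given $p<p_c$, apply it with any
$p'\in(p,p_c)$. Now the first alternative is impossible, which proves (b).
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:M}}]
The replacement in Theorem A(a) only adds arrows, so we may assume Condition \ref{cond2}.
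Take $\lambda,C,c$ from \eqref{decay}. Then $\P_p(L_o\le-n)=\tau_p(-ne_1)\le Ce^{-2cn}$.
Next,
\[
\P_p(x\in\mc{M}_o)\le\min\{\tau_p(x),\tau_p(-x)\}\le Ce^{-c|x|},
\]
and we sum this over $x\notin\Lambda_n$. Finally, the sum of $\tau_p(x)$ over those $x$
with $\lambda\cdot x<c|x|/2-n$ is at most $Ce^{-n}\sum_xe^{-c|x|/2}$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:T}}]
We may assume that $v\ne o$. The family $(T(mv,nv))_{0\le m<n}$ is non-negative and
subadditive, and it is integrable by \eqref{linear}. It is stationary under translation by
$v$, which is ergodic. So Kingman's subadditive ergodic theorem applies.
\end{proof}

\section{The limit shape: Proof of Theorem \ref{thm:shape}}\label{sec:shape}
We continue to assume Condition \ref{cond2}, so that $\{L_v\le k\}=\{o\to v+ke_1\}$. Fix
$p>p_c$ and take $\lambda$ from \eqref{decay}. Let
$\ell(x)=(\lambda\cdot x)/(\lambda\cdot e_1)$, so $\ell(e_1)=1$. Summing \eqref{decay} over
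a half-space gives, for $t\ge0$,
\begin{equation}\label{backtrack}
\begin{split}
\P_p\big(\ell(x)\le-t\text{ for some }x\in\mc{C}_o\big)&\le Ce^{-ct},\\
\P_p\big(\ell(x)\ge t\text{ for some }x\in\mc{B}_o\big)&\le Ce^{-ct}.
\end{split}
\end{equation}

As in \cite{Shape}, we obtain subadditivity by confining paths to slabs. Our slabs are
bounded by level sets of $\ell$, so that \eqref{backtrack} controls the cost of the
confinement directly. Call a path $x_0,\dots,x_k$ with $k\ge1$ a \emph{bridge} if
$\ell(x_0)\le\ell(x_i)<\ell(x_k)$ for all $i<k$. For $v\in Z$ let
\[
X_v=\inf\{k\in\Z:\text{there is a bridge from $o$ to $v+ke_1$}\}.
\]
Then $X_v\ge L_v$ and $X_v>-\ell(v)$.

\begin{lemma}\label{lem:bridge}
For all $v\in Z$, $k\in\Z$ and integers $t\ge1$,
\begin{equation}\label{compare}
\P_p(X_v\le k+2t)\ge\P_p(L_v\le k)-Ce^{-ct}.
\end{equation}
Each $X_v$ has an exponential moment, and $|\E_p[X_v]|\le C(1+|v|)$. For $v,w\in Z$,
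$X_{v+w}$ is stochastically dominated by the sum of independent copies of $X_v$ and $X_w$.
\end{lemma}
\begin{proof}
Let $z=v+ke_1$. Suppose that $o\to z$, that $\ell>-t$ on $\mc{C}_o$, and that
$\ell<\ell(z)+t$ on $\mc{B}_z$. Extend a path from $o$ to $z$ by $t$ steps $e_1$ at each
end. The sites added at the start lie in $\mc{B}_z$, those added at the end lie in
$\mc{C}_o$, and the original sites lie in both. It follows that the new path is a bridge
from $-te_1$ to $z+te_1$. Now \eqref{backtrack} and translation invariance give
\eqref{compare}.

By \eqref{compare} and Lemma \ref{lem:greedy}, $\P_p(X_v>(M+2)n)\le Ce^{-cn}$ for all
$n\ge\max\{|v|,1\}$. Together with $X_v>-\ell(v)$, this gives the claims about moments.

Finally, the event $\{X_v=k\}$ depends only on the sites with $\ell<\ell(z)$, whereas
bridges from $z$ use only sites with $\ell\ge\ell(z)$. So, given $X_v=k$, the least $j$ for
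which there is a bridge from $z$ to $z+w+je_1$ has the law of $X_w$. The concatenation of
two bridges is a bridge, so $X_{v+w}\le k+j$.
\end{proof}

In particular $v\mapsto\E_p[X_v]$ is subadditive, and we may define
\[
\zeta_p(v)=\lim_{n\to\infty}n^{-1}\E_p[X_{nv}],\qquad v\in Z.
\]
This function is subadditive, and satisfies $|\zeta_p(v)|\le C|v|$ and
$\zeta_p(nv)=n\zeta_p(v)$ for $n\in\N$. It therefore extends to a Lipschitz, convex,
positively homogeneous function on $H$. The next lemma is a standard argument for sequences
that are subadditive in distribution; compare \cite{Ham74}.

\begin{lemma}\label{lem:inside}
Let $v\in Z$. For each $\eps>0$ there are $C,c>0$ such that
\[
\P_p\big(L_{nv}>n(\zeta_p(v)+\eps)\big)\le Ce^{-cn}\quad\text{for all }n\ge1.
\]
Moreover $n^{-1}L_{nv}\to\zeta_p(v)$ in probability.
\end{lemma}
\begin{proof}
Choose $m$ with $\E_p[X_{mv}]\le m(\zeta_p(v)+\eps/2)$, and write $n=im+j$ with
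$0\le j<m$. By Lemma \ref{lem:bridge}, $X_{nv}$ is stochastically dominated by the sum of
$i$ copies of $X_{mv}$ and one copy of $X_{jv}$, all independent. Since $L_{nv}\le X_{nv}$,
Chernoff's bound gives the first claim.

The same domination and the law of large numbers in $L^1$ show that
\[
\limsup_{n\to\infty}\E_p\big[(n^{-1}X_{nv}-\zeta_p(v))^+\big]\le\eps/2.
\]
Here $\eps$ is arbitrary, and $\E_p[n^{-1}X_{nv}]\to\zeta_p(v)$. Hence
$n^{-1}X_{nv}\to\zeta_p(v)$ in $L^1$. Now \eqref{compare} with $t=\lceil\sqrt n\rceil$
shows that $\P_p(L_{nv}\le n(\zeta_p(v)-\eps))\to0$ for each $\eps>0$.
\end{proof}

The limit shape of $\mc{C}_o$ is the closed convex cone
\[
\mc{K}_p=\{v+se_1:v\in H,\ s\ge\zeta_p(v)\}.
\]
For $a\in\Z^d$, Lemma \ref{lem:inside} shows that $\tau_p(na)\to0$ if $a\notin\mc{K}_p$,
and that $\tau_p(na)\to1$ exponentially fast if $a$ is in the interior of $\mc{K}_p$.
Comparing the latter statement with \eqref{decay}, and then using scaling and continuity,
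we obtain
\begin{equation}\label{pointed}
\lambda\cdot x\ge c|x|\quad\text{for all }x\in\mc{K}_p,
\end{equation}
for any $\lambda$ and $c$ for which \eqref{decay} holds.

\begin{lemma}\label{lem:outside}
Let $\Gamma\subset\R^d$ be a closed cone, not necessarily convex, with
$\Gamma\cap\mc{K}_p=\{o\}$. There are $C,c>0$ such that $\tau_p(x)\le Ce^{-c|x|}$ for all
$x\in\Gamma\cap\Z^d$.
\end{lemma}
\begin{proof}
Take $\mc{R}=\N$. By the remarks above, $D_p\subset\mc{K}_p$. Let $u\in\Gamma$ with
$|u|=1$. Since $u\notin\mc{K}_p$, there is a $\lambda'$ with $\lambda'\cdot u<0$ and
$\lambda'\cdot x\ge0$ on $\mc{K}_p$. With $\lambda,c$ as in \eqref{pointed} and $s$ large,
the vector $\lambda_u=\lambda/c+s\lambda'$ satisfies $\lambda_u\cdot u<0$, and
$\lambda_u\cdot x\ge|x|$ on $\mc{K}_p$. By Lemma \ref{lem:criterion},
$\tau_p(x)\le C_ue^{-c_u|x|}$ on the open half-space $\{x:\lambda_u\cdot x<0\}$, which
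contains $u$. By compactness, finitely many of these half-spaces cover
$\Gamma\setminus\{o\}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:shape}}]
By Theorem A(a) it is enough to work under Condition \ref{cond2}.

(a) Lemma \ref{lem:outside}, applied to
$\Gamma=\{v+se_1:v\in H,\ s\le\zeta_p(v)-\eps|v|\}$, gives
$\P_p(L_v\le\zeta_p(v)-\eps|v|)\le Ce^{-c|v|}$.

For the other deviation, let $m\ge1$ and $v\in Z$ with $|v|\ge m$. Put
$n=\lceil|v|/m\rceil\le2|v|/m$, and choose $w\in Z\cap\Lambda_m$ with $|v-nw|\le n$. Let
$k=\lfloor n(\zeta_p(w)+1)\rfloor$. By Lemmas \ref{lem:inside} and \ref{lem:greedy},
\[
o\to nw+ke_1\to v+(k+Mn)e_1
\]
with probability at least $1-Ce^{-cn}$. The constants depend on $m$ but not on $v$, because
there are only finitely many choices of $w$. On this event
\[
L_v\le\zeta_p(nw)+(M+1)n\le\zeta_p(v)+C_1n,
\]
where $C_1$ depends only on $M$ and the Lipschitz constant of $\zeta_p$. Taking
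$m\ge2C_1/\eps$ gives the required bound. Almost sure convergence follows from the
Borel--Cantelli lemma when $v\ne o$, and from the finiteness of $L_o$ when $v=o$.

(b) By homogeneity and continuity we may assume that $v\in Z\setminus\{o\}$. Let $\eps>0$
and $0<\alpha<(1-p')(p'-p)$. For large $r\in\N$ put
\[
k=\lceil r(\zeta_{p'}(v)+\eps)\rceil,\quad z=rv+ke_1,\quad n=r|v|-1,\quad
m=\lfloor\alpha r|v|\rfloor.
\]
Every point of $\Z e_1$ is at distance more than $n$ from $z$. Letting $V\uparrow\Z^d$ in
Lemma \ref{lem:poisson} gives
\[
\P_p(L_{rv}\le k-m)\ge\P_{p'}(L_{rv}\le k)\,\P(\xi\ge m).
\]
The right side tends to $1$ as $r\to\infty$. Hence
$\zeta_p(v)\le\zeta_{p'}(v)+\eps-\alpha|v|$, and (b) follows.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:orthant}}]
Since $\mc{O}_\eta+e_1\subset\mc{O}_\eta$, Theorem A(a) shows that $\tilde p_c(\eta)$ is
the same for the two models. We use the half-orthant model. The function $\tilde p_c(\cdot)$
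is non-decreasing, with values in $[p_c,1]$. We first establish two implications, for
$p\in(p_c,1)$:
\begin{itemize}
\item[(i)] if $p>\tilde p_c(\eta)$ then $\mc{K}_p\subset\mc{O}_\eta$;
\item[(ii)] if $\eta<1$ and $\mc{K}_p\subset\mc{O}_\eta$ then $\tilde p_c(\eta+)\le p$.
\end{itemize}
For (i), let $a$ be a lattice point in the interior of $\mc{K}_p$. Almost surely there is
an $n$ such that $ra\in\mc{C}_o\subset\mc{O}_\eta-n\one$ for all large $r$. So
$a\in\mc{O}_\eta$, and (i) follows by scaling and taking closures.

For (ii), let $p'\in(p,1)$. By Theorem \ref{thm:shape}(b), $\mc{K}_{p'}\setminus\{o\}$ lies
in the interior of $\mc{K}_p$. It therefore lies in the interior of $\mc{O}_\eta$, on which
$x\cdot\one>\eta\|x\|_1$. By compactness there is an $\eta'\in(\eta,1)$ such that the cone
$\{x:x\cdot\one\le\eta'\|x\|_1\}$ meets $\mc{K}_{p'}$ only at $o$. By Lemma
\ref{lem:outside}, $\mc{C}_o\setminus\mc{O}_{\eta'}$ is $\P_{p'}$-almost surely finite. The
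sets $\mc{O}_{\eta'}-n\one$ increase to $\R^d$, so $\tilde p_c(\eta')\le p'$. Letting
$p'\downarrow p$ proves (ii).

The function $\tau_p$ is invariant under permutations of the coordinates. Taking the
geometric mean of \eqref{decay} over these permutations shows that $\lambda$ may be chosen
to be a positive multiple of $\one$. So \eqref{pointed} gives $\mc{K}_p\subset\mc{O}_0$ for
every $p\in(p_c,1)$. By (ii), $\tilde p_c(0+)\le p_c\le\tilde p_c(0)$, and these three
numbers are equal.

Now let $\eta\in(0,1]$. For any $p$ with $\tilde p_c(\eta-)<p<1$, (i) gives
$\mc{K}_p\subset\bigcap_{\eta'<\eta}\mc{O}_{\eta'}=\mc{O}_\eta$. If $\eta<1$, then (ii)
yields $\tilde p_c(\eta+)\le\tilde p_c(\eta-)$, so $\tilde p_c(\cdot)$ is continuous at
$\eta$. If $\eta=1$ there can be no such $p$, because $e_1$ is an interior point of
$\mc{K}_p$ but not of $\mc{O}_1$. Thus $\tilde p_c(1-)=1=\tilde p_c(1)$.
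\end{proof}

\end{document}
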